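\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\NM}{\overline{NM}}
\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{\bf On the $K$-negative faces of the pseudo-effective cone}
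\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every $K$-negative face of the pseudo-effective cone of a smooth projective variety is, up to finitely many prime divisors, pulled back from the base of a rationally connected fibration. We obtain a cone theorem for threefolds, and we determine all pseudo-effective thresholds of big divisors in dimensions two and three.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mori's Cone Theorem describes the cone of curves $\NE(X)$ of a smooth complex projective variety $X$ on the whole half-space where $K_X$ is negative. To understand the cone $\Eff(X)$ of pseudo-effective divisors, one would like a similar description of its dual $\NM(X)$, the cone of movable curves \cite{BDPP}. This problem goes back to Batyrev \cite{Bat}, and the minimal model program gives the following answer.

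\begin{theorem}[\cite{Ara,Leh}]\label{old}
There are countably many movable curves $C_i$ with $K_X\cdot C_i<0$ such that
\[
\NE(X)_{K_X\geq0}+\NM(X)=\NE(X)_{K_X\geq0}+\overline{\textstyle\sum\rr_{\geq0}[C_i]}.
\]
\end{theorem}

See \cite{CG,Wu} for later work on this statement. Because of the term $\NE(X)_{K_X\geq0}$, it sees only part of the $K_X$-negative boundary of $\NM(X)$, and the remaining part need not be polyhedral. Lehmann observed that Cutkosky's $\pp^1$-bundle over an abelian surface has big anticanonical class and a partly round cone of movable curves. The supporting divisors there have the form $K_X+B$ with $B$ big and with no control on the singularities of $B$, so the minimal model program does not apply.

In that example the round part comes from the base of the bundle. Our main result shows that this is always the explanation. For $\gamma\in\NM(X)$ put
\[
\Face(\gamma)=\{D\in\Eff(X)\mid D\cdot\gamma=0\}.
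\]
We say that a cone is \emph{rational polyhedral at} a point if it agrees with a rational polyhedral cone in a neighborhood of that point. Fibrations, and the maps $f^*$ and $f_*$, are defined in Definition \ref{fibration}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety and let $\gamma\in\NM(X)$ be a real class with $K_X\cdot\gamma<0$. Then there is a rationally connected fibration $f\colon X\dashrightarrow Y$, with $\dim Y<\dim X$, such that the following hold.
\begin{enumerate}
\item There are finitely many prime divisors $E_j$ on $X$ with
\[
\Face(\gamma)=f^*\Face(f_*\gamma)+\sum_j\rr_{\geq0}E_j.
\]
\item If $\NM(Y)$ is rational polyhedral at $f_*\gamma$, then $\NM(X)$ is rational polyhedral at $\gamma$.
\end{enumerate}
\end{theorem}

Thus any failure of rationality or discreteness in the $K_X$-negative half-space is inherited from a variety of smaller dimension. On a surface there is no such failure, as suggested in \cite{Leh}. On a threefold, finitely many fibrations suffice away from $K_X^\perp$.

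\begin{theorem}\label{three}
Let $X$ be a smooth projective variety of dimension at most $3$ and let $A$ be an ample $\rr$-divisor. There are finitely many rationally connected fibrations $f_i\colon X\dashrightarrow Y_i$ and finitely many prime divisors $E_j$ with the following property. For every nonzero $\gamma\in\NM(X)$ with $(K_X+A)\cdot\gamma\leq0$ there is an $i$ such that
\[
\Face(\gamma)\subset f_i^*\Eff(Y_i)+\sum_j\rr_{\geq0}E_j.
\]
In particular, if $-K_X$ is big, then $\Eff(X)$ is a finite sum of rays spanned by prime divisors and pullbacks of pseudo-effective cones of surfaces.
\end{theorem}

These results apply to the pseudo-effective threshold
\[
\tau(X,H)=\inf\{t\geq0\mid K_X+tH\in\Eff(X)\}.
\]
For $H$ ample, $\tau(X,H)$ is rational by \cite{BCHM}, and Di Cerbo \cite{DiC} proved Fujita's conjecture that in each dimension only finitely many of these numbers exceed a given $\epsilon>0$. See \cite{HL} for nef and big divisors. Di Cerbo also showed that finiteness fails when $H$ is only big. He asked which real numbers occur in that case, and whether they are rational on surfaces. Let $\B_n$ be the set of positive numbers $\tau(X,H)$, where $X$ is smooth and projective of dimension $n$ and $H$ is a big divisor.

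\begin{theorem}\label{spectrum}
We have
\[
\B_2=\qq_{>0},\qquad \B_3=\{\alpha\in\rr_{>0}\mid[\qq(\alpha):\qq]\leq2\}.
\]
Every positive real algebraic number belongs to some $\B_n$.
\end{theorem}

The restrictions in dimensions two and three also hold for $K_X+\Delta$, where $\Delta$ is an effective $\qq$-divisor with arbitrary coefficients and singularities.

The proofs do not use the minimal model program. The fibration in Theorem \ref{main} is the one that Campana and P\u aun \cite{CP} attach to the positive part of $T_X$. The main step is Proposition \ref{linear}, which bounds the degree of a movable divisor on the fibers linearly in terms of its degree on $\gamma$. We prove it by filtering sections by their order of vanishing along the fibers, a method familiar from the algebraicity criteria of \cite{Bost,BM,CP}.

The closest earlier result is Ottem's theorem \cite{Ott}, conjectured by Peternell \cite{Pet}: a pseudo-effective divisor of degree zero on a smooth curve with ample normal bundle has numerical dimension zero. See also \cite[Section 5]{Ful}. Theorem \ref{main}(1) can be seen as a relative version, for a real class that need not be represented by a curve. Lemma \ref{rest} is a quantitative form of descent arguments of the kind found in \cite{Nak,Leh2}.

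We do not know whether Theorem \ref{three} holds in dimension four or more; see Remark \ref{open}.

\section{Preliminaries}

We work over $\cc$, and we use the same symbol for a divisor and its numerical class. A divisor is \emph{mobile} if its linear system is nonempty and has no fixed component. The closed cone generated by the mobile divisors is $\Mov(X)$. We will use Nakayama's decomposition \cite[Chapter III, \S1]{Nak}: every $D\in\Eff(X)$ can be written as $P+N_\sigma(D)$, where $P\in\Mov(X)$ and $N_\sigma(D)$ is an effective $\rr$-divisor. Moreover, $N_\sigma(D)\leq D'$ for every effective $\rr$-divisor $D'\equiv D$.

\begin{definition}\label{fibration}
A \emph{rationally connected fibration} $f\colon X\dashrightarrow Y$ is given by smooth projective varieties $X'$ and $Y$, a birational morphism $\pi\colon X'\to X$ and a surjective morphism $g\colon X'\to Y$ such that
\begin{enumerate}
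\item the general fiber of $g$ is rationally connected of positive dimension, and
\item every $g$-exceptional prime divisor, that is, one whose image has codimension at least $2$ in $Y$, is $\pi$-exceptional.
\end{enumerate}
We put $f^*=\pi_*g^*\colon N^1(Y)_\rr\to N^1(X)_\rr$ and we write $f_*$ for the dual map on curve classes.
\end{definition}

Clearly $f^*\Eff(Y)\subset\Eff(X)$, and hence $f_*\NM(X)\subset\NM(Y)$. Replacing $X'$ by a higher model preserves both conditions and does not change $f^*$. A prime divisor is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise. The \emph{foliation of $f$} is the saturated subsheaf $\F\subset T_X$ of vector fields that annihilate $\cc(Y)$.

The slope of a torsion-free sheaf $\mathcal E$ with respect to $\gamma\in\NM(X)$ is $c_1(\mathcal E)\cdot\gamma/\operatorname{rk}\mathcal E$. Harder--Narasimhan filtrations exist for every such $\gamma$, and the maximal and minimal slopes are additive on reflexive tensor products; see \cite{GKP} and \cite[Section 2]{CP}. In particular,
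\begin{equation}\label{sym}
\mu_{\max,\gamma}\big((\Sym^i\mathcal E^*)^{**}\big)\leq-i\,\mu_{\min,\gamma}(\mathcal E).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{cp}
Let $\F\subset T_X$ be a foliation on a smooth projective variety, and suppose that $\mu_{\min,\gamma}(\F)>0$ for some $\gamma\in\NM(X)$. Then the leaves of $\F$ are algebraic, and the closure of a general leaf is rationally connected.
\end{theorem}

\begin{corollary}\label{exists}
If $\gamma\in\NM(X)$ and $K_X\cdot\gamma<0$, then there is a rationally connected fibration whose foliation $\F$ satisfies $\mu_{\min,\gamma}(\F)>0$.
\end{corollary}

\begin{proof}
We have $\mu_{\max,\gamma}(T_X)>0$. Let $\F$ be the largest term of the Harder--Narasimhan filtration of $T_X$ with positive minimal slope. All slopes of $T_X/\F$ are nonpositive, so the bracket $\bigwedge^2\F\to T_X/\F$ vanishes and Theorem \ref{cp} applies. Let $Y$ be a resolution of the subvariety of the Chow variety that parametrizes the closures of the leaves. The induced family over $Y$ is equidimensional and birational to $X$, and we take for $X'$ a resolution of it.
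\end{proof}

We also need the following consequence of vanishing.

\begin{lemma}\label{mobile}
On a smooth projective variety $Z$ there is a divisor $A_0$ such that $E+A_0$ is mobile for every prime divisor $E$.
\end{lemma}

\begin{proof}
Let $n=\dim Z$ and let $A$ be very ample. Let $\nu\colon\tilde Z\to Z$ be a resolution on which the strict transform $\tilde E$ of $E$ is smooth. By Kawamata--Viehweg vanishing, $h^0(\tilde E,K_{\tilde E}+k\nu^*A)$ is a nonzero polynomial of degree $n-1$ in $k\geq1$. It is therefore positive for some $k\leq n$, and hence for $k=n$. By vanishing again, a nonzero section lifts to $K_{\tilde Z}+\tilde E+n\nu^*A$. Thus $|K_Z+E+nA|$ has a member that does not contain $E$. It suffices to choose $A_0$ so that $A_0$ and $A_0-K_Z-nA$ are base point free.
\end{proof}

\section{The $K$-negative faces}

This section contains the proofs of Theorems \ref{main} and \ref{three}. We fix $\gamma\in\NM(X)$ and a rationally connected fibration $f$ whose foliation satisfies
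\[
\mu:=\mu_{\min,\gamma}(\F)>0.
\]
We keep the notation of Definition \ref{fibration}. Let $F$ be a general fiber of $g$, let $d=\dim F$, and let $A$ be a very ample divisor on $X'$. For a class $D$ on $X'$ we abbreviate $\pi_*D\cdot\gamma$ to $D\cdot\gamma$, and likewise for other curve classes on $X$. We measure the degree of $D$ on the fibers by
\[
\delta(D)=D\cdot A^{d-1}\cdot F.
\]

\begin{lemma}\label{jets}
Let $L$ be an effective divisor on $X'$ and let $r$ be the rank of the restriction map $H^0(X',L)\to H^0(F,L|_F)$. Then
\[
r\leq2\left(1+\frac{2L\cdot\gamma}{\mu}\right)^d.
\]
\end{lemma}

\begin{proof}
Let $X^\circ\subset X$ be an open set, with complement of codimension at least $2$, over which $\pi$ is an isomorphism and $\F$ is a subbundle. On $X^\circ$ let $J^i$ be the bundle of $i$-jets of sections of $L$ along the leaves of $\F$, and let $J^{-1}=0$. There are exact sequences
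\[
0\to\Sym^i\F^*\otimes L\to J^i\to J^{i-1}\to0.
\]
Choose $r$ sections of $L$ that are linearly independent on $F$, and let $\mathcal K_i$ be the kernel of the resulting map $\oo_{X^\circ}^{\oplus r}\to J^{i-1}$. For large $i$ this map is injective on the fiber at a general point of $F$, so $\mathcal K_i=0$.

Let $r_i$ be the rank of $\mathcal K_i/\mathcal K_{i+1}$. This sheaf embeds in $\Sym^i\F^*\otimes L$. Hence $r_i\leq\binom{i+d-1}{d-1}$, and by \eqref{sym} its degree on $\gamma$ is at most $r_i(L\cdot\gamma-i\mu)$. These degrees add up to zero, because $\mathcal K_0$ is trivial. With $a=L\cdot\gamma/\mu$ we obtain
\[
\sum_i i\,r_i\leq a\,r.
\]
So the indices $i>2a$ account for at most half of $r=\sum r_i$, and
\[
r\leq2\binom{\lfloor2a\rfloor+d}{d}\leq2(1+2a)^d.\qedhere
\]
\end{proof}

\begin{proposition}\label{linear}
There is a constant $c>0$ such that $P\cdot\gamma\geq c\,\delta(P)$ for every $P\in\Mov(X')$.
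\end{proposition}

\begin{proof}
It is enough to treat a mobile divisor $M$. Let $\rho\colon X''\to X'$ resolve $|M|$, let $M'$ be the free part of $\rho^*|M|$, and let $F''$ be the strict transform of a general $F$. A general complete intersection curve in $F$ avoids the base locus of $|M|$, so
\[
M'\cdot(\rho^*A)^{d-1}\cdot F''=\delta(M).
\]
For positive integers $u$ and $v$, the divisor $N=uM'+v\rho^*A$ is free, and the morphism it defines is birational on $F''$. By Serre vanishing on the image of this morphism, the restriction of $H^0(X'',kN)$ to $F''$ has dimension at least $(N^d\cdot F'')k^d/d!-O(k^{d-1})$. We also have $H^0(X'',kN)\subset H^0(X',k(uM+vA))$. Applying Lemma \ref{jets} and letting $k\to\infty$ gives
\[
d\,u\,v^{d-1}\delta(M)\leq N^d\cdot F''\leq C_0\,(uM\cdot\gamma+vA\cdot\gamma)^d,\qquad C_0=2\,d!\,(2/\mu)^d.
\]
Therefore
\[
\delta(M)\leq C_0\,t^{1-d}(M\cdot\gamma+tA\cdot\gamma)^d
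\]
for all rational $t>0$, and by continuity for all real $t>0$. Take $t=M\cdot\gamma$ if this number is positive, and let $t\to0$ otherwise. In both cases $\delta(M)\leq C_0(1+A\cdot\gamma)^d\,M\cdot\gamma$.
\end{proof}

Next we show that $\delta$ controls the distance from a movable class to a pullback. Define $\phi\colon N^1(X')_\rr\to N^1(Y)_\rr$ and $R\colon N^1(X')_\rr\to N^1(X)_\rr$ by
\begin{equation}\label{split}
\phi(D)=\frac{g_*(D\cdot A^d)}{A^d\cdot F},\qquad \pi_*D=f^*\phi(D)+R(D).
\end{equation}
Both maps are linear and defined over $\qq$, and $\phi$ preserves pseudo-effectivity. Let $W\subset N^1(X')_\rr$ be the subspace spanned by $g^*N^1(Y)_\rr$ and the $g$-exceptional divisors. The map $\phi\circ g^*$ is the identity, and both $\phi$ and $\pi_*$ kill the $g$-exceptional divisors. Hence $R$ vanishes on $W$.

Let $Q_1,\dots,Q_s$ be the prime divisors of $Y$ contained in the locus over which $g$ is not smooth. Let $G_1,\dots,G_l$ be the prime divisors of $X'$ whose image is one of the $Q_i$. Every other vertical prime divisor lies in $W$.

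\begin{lemma}\label{rest}
Fix a norm on $N^1(X)_\rr$. There is a constant $C$ such that $\|R(P)\|\leq C\delta(P)$ for every $P\in\Mov(X')$.
\end{lemma}

\begin{proof}
Since $R$ vanishes on $W$, it suffices to find finitely many rational linear forms $\lambda$ whose common kernel lies in $W$, and which satisfy $0\leq\lambda\leq C'\delta$ on $\Mov(X')$ for some $C'$.

We take the form $\delta$ and, if $d\geq2$, the forms $D\mapsto D\cdot H\cdot A^{d-2}\cdot F$, where $H$ runs over a basis of ample divisors. The bounds hold because $C'A-H$ is ample for large $C'$.

If $\dim Y>0$ we add further forms. Let $C_Y\subset Y$ be a very general complete intersection curve, and let $T$ be the intersection of $g^{-1}(C_Y)$ with $d-1$ very general members of $|A|$. Then $T$ is a smooth surface disjoint from the $g$-exceptional divisors, and $T\to C_Y$ has connected fibers of class $A^{d-1}\cdot F$. Choose one mobile divisor in each of the countably many numerical classes that contain one. We may assume that $T$ meets all their base loci in finite sets. Then every $P\in\Mov(X')$ is nef on $T$, so $0\leq P\cdot\Gamma\leq\delta(P)$ for every component $\Gamma$ of a fiber. We add the forms $D\mapsto D\cdot\Gamma$, for the components $\Gamma$ of the fibers over $C_Y\cap\bigcup Q_i$.

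Let $D$ be an integral divisor in the common kernel. By the Hodge index theorem $D|_F\equiv0$. As $F$ is rationally connected, $\oo_F(D)$ is trivial. By cohomology and base change, $D$ is linearly equivalent to a vertical divisor. This finishes the proof if $Y$ is a point. In general, $D=w+\sum a_jG_j$ with $w\in W$.

Since $w\cdot\Gamma=0$ for all our curves $\Gamma$, the divisor $\sum a_jG_j|_T$ is orthogonal to all components of the fibers that support it. By Zariski's lemma it is a combination of whole fibers. Fix a point of $C_Y\cap Q_i$. Each $G_j$ lying over $Q_i$ contributes at least one component to the fiber of $T$ over this point, and no two of them share a component. So the coefficients $a_j$ of these divisors are proportional to their multiplicities in $g^*Q_i$. Hence $D\in W$.
\end{proof}

\begin{lemma}\label{decompose}
Let $\gamma'\in\NM(X)$, and suppose that $P\cdot\gamma'>0$ for every $P\in\Mov(X')$ with $\delta(P)>0$. Then $\Face(\gamma')$ is generated by $f^*\Face(f_*\gamma')$ and the classes $\pi_*E$, where $E\cdot\gamma'=0$ and $E$ is a horizontal prime divisor or one of the $G_j$. There are only finitely many such $E$.
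\end{lemma}

\begin{proof}
All the listed classes lie in $\Face(\gamma')$. Conversely, let $D\in\Face(\gamma')$ and write $\pi^*D=P+N_\sigma(\pi^*D)$. Then $P$ and all components of $N_\sigma(\pi^*D)$ have degree zero on $\gamma'$. By hypothesis $\delta(P)=0$, so $\pi_*P=f^*\phi(P)$ by Lemma \ref{rest}. Likewise $\pi_*G=f^*\phi(G)$ for every vertical component $G$ other than the $G_j$. The classes $\phi(P)$ and $\phi(G)$ lie in $\Face(f_*\gamma')$, which proves the first claim.

For the second, we show that the horizontal prime divisors of degree zero on $\gamma'$ are numerically independent. A nontrivial relation would give a class $P$ represented by two effective combinations of them with no common component. Then $N_\sigma(P)=0$, so $P\in\Mov(X')$. But $\delta(P)>0$ and $P\cdot\gamma'=0$, a contradiction.
\end{proof}

We now let the curve class vary.

\begin{proposition}\label{local}
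Put $\beta=f_*\gamma$, and suppose that either
\begin{enumerate}
\item[(a)] $\NM(Y)$ is rational polyhedral at $\beta$, or
\item[(b)] $\dim X=3$ and $\dim Y=2$.
\end{enumerate}
Then there are a neighborhood $U$ of $\gamma$ in $\NM(X)$ and finitely many prime divisors $E_j$ on $X$ such that
\[
\Face(\gamma')\subset f^*\Eff(Y)+\sum_j\rr_{\geq0}E_j\qquad\text{for all }\gamma'\in U.
\]
\end{proposition}

\begin{proof}
We always take $U$ bounded. Let $\mathcal H$ be the set of horizontal prime divisors of $X'$ that have degree zero on some class in $U$.

\emph{Case} (a). Near $\beta$, the cone $\NM(Y)$ is defined by finitely many linear inequalities, all of which are equalities at $\beta$. Fix $0<\epsilon<1$. If $\gamma'$ is close enough to $\gamma$ and $\beta'=f_*\gamma'$, then $\beta+(\beta'-\beta)/\epsilon$ satisfies these inequalities and is close to $\beta$. Hence $\beta'-(1-\epsilon)\beta\in\NM(Y)$. For $P\in\Mov(X')$ the class $\phi(P)$ is pseudo-effective, so \eqref{split} gives
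\[
P\cdot\gamma'\geq(1-\epsilon)P\cdot\gamma+R(P)\cdot\big(\gamma'-(1-\epsilon)\gamma\big).
\]
Choose first $\epsilon$ and then $U$ small. By Proposition \ref{linear} and Lemma \ref{rest},
\begin{equation}\label{uniform}
P\cdot\gamma'\geq\tfrac c2\,\delta(P)\qquad\text{for all }P\in\Mov(X')\text{ and }\gamma'\in U.
\end{equation}
In particular, Lemma \ref{decompose} applies to every $\gamma'\in U$.

Let $A_0$ be given by Lemma \ref{mobile} on $X'$. If $E\in\mathcal H$ and $E\cdot\gamma'=0$, then \eqref{uniform} gives $\frac c2\delta(E+A_0)\leq A_0\cdot\gamma'$. By Lemma \ref{rest}, the classes $R(E)$ with $E\in\mathcal H$ are bounded. They lie in a lattice, so they are finite in number.

Choose rational classes $\beta_1,\dots,\beta_m\in\NM(Y)$ whose convex hull is a neighborhood of $\beta$ in $\NM(Y)$. After shrinking $U$, it is a neighborhood of every point of $f_*U$. The numbers $\phi(E)\cdot\beta_i$ are nonnegative rationals with bounded denominators. By Dickson's lemma there is a finite set $\mathcal H_0\subset\mathcal H$ with the following property: for each $E\in\mathcal H$ there is $E_0\in\mathcal H_0$ such that $R(E)=R(E_0)$ and $B=\phi(E)-\phi(E_0)$ is nonnegative on all the $\beta_i$. Thus
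\[
\pi_*E=\pi_*E_0+f^*B.
\]
Take $\gamma'\in U$ with $E\cdot\gamma'=0$. Both terms on the right are nonnegative on $\gamma'$, so $B\cdot f_*\gamma'=0$. The linear function $B$ therefore has a local minimum, equal to zero, on the convex set $\NM(Y)$. So $B\in\Eff(Y)$, and case (a) follows from Lemma \ref{decompose}.

\smallskip
\emph{Case} (b). Now $\F$ is a line bundle. Write $K_\F$ for its dual, and choose $U$ so that $K_\F\cdot\gamma'\leq-\mu/2$ on $U$. Proposition \ref{linear}, and hence Lemma \ref{decompose}, applies to each $\gamma'\in U$. It remains to show that the classes $\pi_*E$ with $E\in\mathcal H$ are finite in number. If the generic fiber of $g$ has a rational point, we may assume from the outset that there is a birational morphism $q\colon X'\to Y\times\pp^1$ over $Y$.

We first show that every $E\in\mathcal H$ has degree one on $F$. Suppose that $E$ meets the geometric generic fiber in points $x_1,\dots,x_e$ with $e\geq2$. Let $h_{ij}$ be a function on that fiber with divisor $x_i-x_j$. The product
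\[
\Omega=\prod_{i\neq j}\frac{dh_{ij}}{h_{ij}}
\]
is Galois invariant, so it is a rational section of $e(e-1)K_\F$. Its horizontal polar divisor on $X$ is $2(e-1)\pi_*E$.

Let $G=\{z=0\}$ be a vertical prime divisor of $X$, and let $\partial$ generate $\F$ at its generic point. Some $y\in\cc(Y)$ has the form $uz^k$, with $u$ a unit and $k\neq0$. From $\partial y=0$ we see that $\partial z/z$ is regular, so $\partial$ is a logarithmic vector field along $G$. Such fields lift to logarithmic vector fields on normal finite covers, since over the generic point of $G$ these covers are \'etale locally obtained by taking a root of $z$. Thus each $\partial h_{ij}/h_{ij}$ is regular above $G$, and $\Omega$ has no pole along $G$. It follows that $eK_\F+2\pi_*E$ is $\qq$-effective. Then $E\cdot\gamma'>0$ on $U$, a contradiction.

So for $E\in\mathcal H$ we have $q(E)=\{a_0z_0+a_1z_1=0\}$, where $a_0,a_1$ are sections of a line bundle $N$ on $Y$ with finitely many common zeros. Let $Z_j$ be the $q$-exceptional prime divisors whose images in $Y$ are curves. All other $q$-exceptional divisors are $g$-exceptional. Over the complement of a finite subset of $Y$ the divisor $q(E)$ is smooth. Hence its order $m_j$ along $Z_j$ is at most the log discrepancy of $Z_j$ over $Y\times\pp^1$.

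Suppose that there are $E_k\in\mathcal H$ with pairwise distinct classes $\pi_*E_k$. Choose $\gamma_k\in U$ with $E_k\cdot\gamma_k=0$, and put $\beta_k=f_*\gamma_k$. Passing to a subsequence, we may assume that the $m_j$ do not depend on $k$. With $L=q^*\oo_{\pp^1}(1)-\sum m_jZ_j$ we have
\[
\pi_*E_k=\pi_*L+f^*N_k.
\]
The classes $N_k$ are effective and distinct, so $N_k\cdot A_Y\to\infty$ for an ample divisor $A_Y$ on $Y$.

Let $V=(g_*L)^{**}\subset\oo_Y^{\oplus2}$, a vector bundle of rank two, and put $\zeta_k=c_1(V)+2N_k$. The equation of $q(E_k)$ is a section of $V\otimes N_k$ with finitely many zeros. So $c_2(V\otimes N_k)\geq0$, that is,
\[
\zeta_k^2\geq c_1(V)^2-4c_2(V).
\]
For fixed $\epsilon>0$ and large $k$, the class $\zeta_k+\epsilon A_Y$ then has positive square and positive degree on $A_Y$, so it is big. The $\beta_k$ are bounded, and we conclude that $\liminf\zeta_k\cdot\beta_k\geq0$.

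On the other hand, the Wronskian $s\wedge s'\mapsto s\,\partial s'-s'\partial s$ is $\oo_Y$-bilinear. Outside a subset of codimension two of $X$, it defines a nonzero map $f^*\det V\to K_\F+2\pi_*L$. Hence $K_\F+2\pi_*L-f^*c_1(V)$ is effective. Since $L\cdot\gamma_k=-N_k\cdot\beta_k$, intersecting with $\gamma_k$ gives
\[
\zeta_k\cdot\beta_k\leq K_\F\cdot\gamma_k\leq-\mu/2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ as in Corollary \ref{exists}. Part (1) follows from Proposition \ref{linear} and Lemma \ref{decompose}.

For (2), suppose that near $\beta=f_*\gamma$ the cone $\NM(Y)$ is defined by finitely many inequalities $B_i\geq0$, where the $B_i$ are rational and $B_i\cdot\beta=0$. By convexity the $B_i$ are pseudo-effective. By Farkas' lemma, the cone they span contains $\Face(\beta')$ for all $\beta'\in\NM(Y)$ near $\beta$. Let $\mathcal C\subset\Eff(X)$ be spanned by the $f^*B_i$ and the divisors $E_j$ of Proposition \ref{local}. If $f^*B+\sum a_jE_j\in\Face(\gamma')$, with $B\in\Eff(Y)$ and $a_j\geq0$, then $B\in\Face(f_*\gamma')$. So $\Face(\gamma')\subset\mathcal C$ for all $\gamma'\in\NM(X)$ near $\gamma$.

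The dual cone $\mathcal C^\vee$ is rational polyhedral and contains $\NM(X)$. We claim that the two cones agree near $\gamma$. Fix a Euclidean structure on $N_1(X)_\rr$. Let $z\in\mathcal C^\vee$ be close to $\gamma$, and let $\gamma'$ be the point of $\NM(X)$ nearest to $z$. Then $\gamma'$ is close to $\gamma$, and the linear form $D=\langle\gamma'-z,\cdot\,\rangle$ lies in $\Face(\gamma')\subset\mathcal C$. Therefore $0\leq D\cdot z=-\|\gamma'-z\|^2$, and $z\in\NM(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Here $A$ is the ample $\rr$-divisor of the statement. The set of $\gamma\in\NM(X)$ with $A\cdot\gamma=1$ and $K_X\cdot\gamma\leq-1$ is compact. At each of its points Corollary \ref{exists} gives a fibration. Case (a) of Proposition \ref{local} applies if $\dim Y\leq1$, and case (b) applies otherwise. Finitely many of the resulting neighborhoods cover the set, which proves the first statement.

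If $-K_X$ is big, choose $A$ so that $-(K_X+A)$ is big. Then every boundary class of $\Eff(X)$ lies in one of the cones obtained. If the Picard number is at least two, $\Eff(X)$ is the convex hull of its boundary. Otherwise it is spanned by any prime divisor.
\end{proof}

\begin{remark}\label{open}
The proof of Theorem \ref{main} uses only that $\mu_{\max,\gamma}(T_X)>0$. So it also applies when $\gamma$ is negative on the canonical class of some foliation on $X$. If $\mu_{\min,\gamma}(T_X)>0$, then $Y$ is a point and $\NM(X)$ is rational polyhedral at $\gamma$.

Theorem \ref{three} would hold in every dimension if Proposition \ref{local} held without (a) or (b). We cannot prove this even for $\pp^1$-bundles over a threefold, where the inequality $c_2(V\otimes N_k)\geq0$ no longer suffices for our argument.
\end{remark}

\section{Pseudo-effective thresholds of big divisors}

We now turn to Theorem \ref{spectrum}, beginning with the restrictions.

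\begin{proposition}\label{degree}
Let $D_0,D_1$ be $\qq$-divisors on a smooth projective variety $X$, and suppose that $\tau=\min\{t\in\rr\mid D_0+tD_1\in\Eff(X)\}$ exists. Suppose also that $D_0+\tau D_1\in\Face(\gamma)$ for some $\gamma\in\NM(X)$ with $K_X\cdot\gamma<0$. Then $\tau\in\qq$ if $\dim X=2$, and $[\qq(\tau):\qq]\leq2$ if $\dim X=3$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{main}, followed by the Zariski decomposition on $Y$ if $Y$ is a surface. We obtain
\[
D_0+\tau D_1=f^*P+\sum a_j^0E_j,
\]
where the $E_j$ are effective integral divisors and $a_j^0>0$. Here either $P=0$, or $Y$ is a surface and $P$ is nef and nonzero.

Let $\Lambda$ be the affine space of solutions $(t,x,(a_j))$ of $D_0+tD_1=f^*x+\sum a_jE_j$, where $x\in N^1(Y)_\rr$, and where we impose $x=0$ if $P=0$. It is defined over $\qq$ and contains $y_0=(\tau,P,(a_j^0))$. Let $Q$ be the polynomial function $x^2$ on $\Lambda$, with $Q=0$ if $P=0$. At a point near $y_0$ with $Q\geq0$, the class $x$ is pseudo-effective and all $a_j$ are positive. Thus
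\begin{equation}\label{minimum}
t\geq\tau\quad\text{at all points of $\Lambda$ near $y_0$ with $Q\geq0$.}
\end{equation}

If $t$ is constant on $\Lambda$, then $\tau$ is rational. By \eqref{minimum} this is the case when $P=0$, and in particular when $\dim X=2$.

Assume that $t$ is not constant. Then $Q(y_0)=0$ and $dQ_{y_0}$ vanishes on $\ker dt$. Indeed, otherwise there are points arbitrarily close to $y_0$ with $t=\tau$ and $Q>0$, and near them we can decrease $t$, against \eqref{minimum}.

Let $\Lambda'$ be the set of $y\in\Lambda$ such that $dQ_y$ vanishes on $\ker dt$. This is a rational affine subspace containing $y_0$, and $Q$ is constant on the fibers of $t|_{\Lambda'}$. If $t$ is constant on $\Lambda'$, then again $\tau\in\qq$. Otherwise $Q|_{\Lambda'}=\psi(t)$ for some $\psi\in\qq[t]$ of degree at most two. We have $\psi(\tau)=0$, and $\psi\neq0$ by \eqref{minimum}.
\end{proof}

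\begin{corollary}\label{pairs}
Let $X$ be a smooth projective variety of dimension $n$, let $\Delta$ be any effective $\qq$-divisor, and let $H$ be a big $\qq$-divisor. Suppose that
\[
\tau=\inf\{t\geq0\mid K_X+\Delta+tH\in\Eff(X)\}>0.
\]
Then $K_X+\Delta+\tau H\equiv f^*B+E$, where $f\colon X\dashrightarrow Y$ is a rationally connected fibration, $B\in\Eff(Y)$, and $E$ is an effective $\rr$-divisor. Moreover, $\tau$ is rational if $n=2$, and has degree at most two over $\qq$ if $n=3$.
\end{corollary}

\begin{proof}
The class $K_X+\Delta+\tau H$ is pseudo-effective and not big, so it vanishes on some nonzero $\gamma\in\NM(X)$. Then $K_X\cdot\gamma\leq-\tau H\cdot\gamma<0$, and we apply Theorem \ref{main} and Proposition \ref{degree}.
\end{proof}

In the opposite direction, thresholds in dimension $n-1$ that have nothing to do with the canonical class reappear in $\B_n$. The construction is a variant of Cutkosky's \cite{Cut}, which is also used in \cite{Leh,DiC}.

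\begin{lemma}\label{realize}
Let $B_0,B_1$ be $\qq$-divisors on a smooth projective variety $Y$ of dimension $n-1$. Suppose that $\{t\in\rr\mid B_0+tB_1\in\Eff(Y)\}$ has a minimum $\alpha>0$, and that $B_0+t_1B_1$ is big for some $t_1$. Then $\alpha\in\B_n$.
\end{lemma}

\begin{proof}
We may assume that $B_0$ and $B_1$ are integral and that $t_1>\alpha$ is rational. Choose a nonzero $\beta\in\NM(Y)$ orthogonal to $B_0+\alpha B_1$. Then $B_1\cdot\beta>0$ and $B_0\cdot\beta<0$. Take an integer $m>0$ so large that $L=K_Y-mB_0$ is nonnegative on $\beta$ and $m(B_0+t_1B_1)-K_Y$ is big.

Let $p\colon X=\pp(\oo_Y\oplus\oo_Y(L))\to Y$, with disjoint sections $S_0$ and $S_\infty\sim S_0+p^*L$. Then $K_X\sim-2S_0+mp^*B_0$. Put $H=aS_0+mp^*B_1$ for an integer $a\geq2/\alpha$. With $s=1/t_1<a$ we have
\[
H\sim_\qq(a-s)S_0+sS_\infty+s\,p^*\big(m(B_0+t_1B_1)-K_Y\big),
\]
so $H$ is big. Moreover
\[
K_X+tH\equiv(at-2)S_0+m\,p^*(B_0+tB_1),
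\]
and this is pseudo-effective for $t=\alpha$.

Let $\gamma$ be the image of $\beta$ under $Y\cong S_\infty\subset X$. It is nonnegative on every prime divisor other than $S_\infty$, and $S_\infty\cdot\gamma=L\cdot\beta\geq0$. So $\gamma\in\NM(X)$. Since $(K_X+tH)\cdot\gamma=m(t-\alpha)B_1\cdot\beta$, we get $\tau(X,H)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Corollary \ref{pairs} gives the restrictions on $\B_2$ and $\B_3$. Lemma \ref{realize} with $Y=\pp^1$ gives $\qq_{>0}\subset\B_2$.

Let $C$ be an elliptic curve. Rational symmetric $N\times N$ matrices define $\qq$-divisor classes on $C^N$. A real combination of them is pseudo-effective if and only if it is positive semidefinite, and big if and only if it is positive definite. For $r,s\in\qq$ with $s>0$, consider
\[
\begin{pmatrix}t-r&s\\ s&s(t-r)\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&t-r\\ t-r&s\end{pmatrix}.
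\]
The least values of $t$ for which they are positive semidefinite are $r+\sqrt s$ and $r-\sqrt s$, and each is positive definite for some $t$. Lemma \ref{realize} with $Y=C^2$ now completes the description of $\B_3$.

Finally, let $\alpha>0$ be algebraic, with minimal polynomial $p$. Choose $u\in\qq[x]$ with $u(\alpha)p'(\alpha)=1$, and put $h=x-up+Mp^2$ for a large integer $M$. Then $h(\alpha)=\alpha$, $h'(\alpha)=0$ and $h''(\alpha)>0$. So $\alpha$ is the minimum of $h$ on some interval $[v,w]$ with rational endpoints $v<\alpha<w$. Write $h=\sum_{i=0}^{2k+1}h_ix^i$.

For $y=(y_1,\dots,y_{2k+1})$ and $y_0=1$, let $\mathcal M(t,y)$ be the block diagonal matrix with blocks
\[
t-\sum h_iy_i,\qquad(y_{i+j+1}-vy_{i+j})_{0\leq i,j\leq k},\qquad(wy_{i+j}-y_{i+j+1})_{0\leq i,j\leq k}.
\]
The last two blocks are positive semidefinite if and only if the $y_i$ are the moments of a probability measure on $[v,w]$; see \cite[Chapter 10]{Sch}. Hence $\mathcal M(t,y)$ is positive semidefinite for some $y$ if and only if $t\geq\alpha$. It is positive definite when $y$ comes from the uniform measure and $t$ is large.

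Choose a rational simplex, with vertices $y^{(l)}$, that contains all these moment vectors in its interior. Let $m$ be a sufficiently divisible positive integer and let $N=2k+3$. Let $L_l$ be a line bundle on $C^N$ of class $m\mathcal M(0,y^{(l)})$. On $Y=\pp(\bigoplus L_l)$, let $B_0$ be the tautological class and let $B_1$ be the pullback of $m\,\partial\mathcal M/\partial t$. By the description of the effective cone of a split projective bundle \cite[Chapter IV, \S2]{Nak}, the class $B_0+tB_1$ is pseudo-effective if and only if $\mathcal M(t,y)$ is positive semidefinite for some $y$ in the simplex. It is big if $\mathcal M(t,y)$ is positive definite for some such $y$. Lemma \ref{realize} gives $\alpha\in\B_{\dim Y+1}$.
\end{proof}

\begin{remark}
Di Cerbo also asked for examples in which discreteness fails although the coefficients of $H$ are bounded. Prime divisors on threefolds are enough. Let $X=\pp(\oo\oplus\oo\oplus\oo(-e))$ over $\pp^1$, with $e\geq1$, tautological class $\xi$ and fiber $S$. Then $\Eff(X)$ is spanned by $\xi$ and $S$, and $K_X=-3\xi-(e+2)S$. The pencils $|\xi|$ and $|S|$ have no fixed component and define a dominant map to $\pp^1\times\pp^1$. So for $a,b\geq1$ the system $|a\xi+bS|$ contains a prime big divisor $H$. The numbers $\tau(X,H)=\max\{3/a,(e+2)/b\}$ cover $\qq_{>0}$.
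\end{remark}

If $-K_X$ is big, then every nonzero movable class is $K_X$-negative, and Proposition \ref{degree} applies to any rational line that leaves $\Eff(X)$. For example, let $X$ be the blow-up of a smooth, possibly disconnected, curve $Z\subset\pp^3$, with exceptional divisor $E$ and hyperplane class $H$. The Waldschmidt constant of $Z$ is the least $t$ such that $tH-E$ is pseudo-effective. Since $-K_X=4H-E$, we obtain the following.

\begin{corollary}
If the Waldschmidt constant of a smooth curve in $\pp^3$ is less than $4$, then it is an algebraic number of degree at most two.
\end{corollary}

\begin{thebibliography}{BCHM10}

\bibitem[Ara10]{Ara} C. Araujo, \textit{The cone of pseudo-effective divisors of log varieties after Batyrev}, Math. Z. \textbf{264} (2010), 179--193.

\bibitem[Bat92]{Bat} V. Batyrev, \textit{The cone of effective divisors of threefolds}, Contemp. Math. \textbf{131}, Part 3 (1992), 337--352.

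\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. M$^{\text c}$Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM16]{BM} F. Bogomolov and M. McQuillan, \textit{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[Bos01]{Bost} J.-B. Bost, \textit{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem[BDPP13]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CP19]{CP} F. Campana and M. P\u aun, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

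\bibitem[CG20]{CG} S. R. Choi and Y. Gongyo, \textit{On a generalized Batyrev's cone conjecture}, arXiv:2002.11071.

\bibitem[Cut86]{Cut} S. D. Cutkosky, \textit{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem[DiC16]{DiC} G. Di Cerbo, \textit{On Fujita's spectrum conjecture}, arXiv:1603.09315.

\bibitem[Ful17]{Ful} M. Fulger, \textit{Seshadri constants for curve classes}, arXiv:1707.07347.

\bibitem[GKP16]{GKP} D. Greb, S. Kebekus and T. Peternell, \textit{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[HL17]{HL} J. Han and Z. Li, \textit{On Fujita's conjecture for pseudo-effective thresholds}, arXiv:1705.08862.

\bibitem[Leh11]{Leh2} B. Lehmann, \textit{Numerical triviality and pullbacks}, arXiv:1109.4382.

\bibitem[Leh12]{Leh} B. Lehmann, \textit{A cone theorem for nef curves}, J. Algebraic Geom. \textbf{21} (2012), 473--493.

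\bibitem[Nak04]{Nak} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[Ott13]{Ott} J. C. Ottem, \textit{On subvarieties with ample normal bundle}, arXiv:1309.2263.

\bibitem[Pet11]{Pet} T. Peternell, \textit{Compact subvarieties with ample normal bundles, algebraicity and cones of cycles}, arXiv:1106.4433.

\bibitem[Sch17]{Sch} K. Schm\"udgen, \textit{The moment problem}, Graduate Texts in Mathematics \textbf{277}, Springer, 2017.

\bibitem[Wu26]{Wu} J. Wu, \textit{The exact nef-curve cone formula for dlt pairs}, arXiv:2611.34041.

\end{thebibliography}
\end{document}
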